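\documentclass[12pt]{amsart}

\usepackage{mathrsfs,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\let \la=\lambda
\let \La=\Lambda
\let \a=\alpha
\let \f=\varphi
\let \si=\sigma
\newcommand{\R}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\sD}{{\mathscr D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title[Commutators and intermediate weights]
{On the two weight problem for iterated commutators and intermediate weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the pairs of weights $(u,v)$ for which the $m$-th order commutators of the
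Riesz transforms with all $BMO$ functions map $L^2(v)$ to $L^2(u)$. This happens exactly when
$m$ weights can be inserted between $v$ and $u$ so that the Riesz transforms are bounded at each
of the $m+1$ steps. For every $p>1$ we obtain an operator form of this result, and the
description by intermediate weights for the class of all Calder\'on-Zygmund operators.
No doubling, $A_\infty$ or bump condition is assumed.
\end{abstract}

\maketitle

\section{Introduction}
Given a Calder\'on-Zygmund operator $T$ on $\R^n$ and a locally integrable function $b$, set $T_b^0=T$ and
$$T_b^mf=bT_b^{m-1}f-T_b^{m-1}(bf)\quad(m\in{\mathbb N}).$$
A weight will be a locally integrable function that is positive almost everywhere. Our subject is the
following problem: given $1<p<\infty$, describe the pairs of weights $(u,v)$ such that
\begin{equation}\label{main}
\|T_b^mf\|_{L^p(u)}\le C\|b\|_{BMO}^m\|f\|_{L^p(v)}\quad\text{for all }b\in BMO.
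\end{equation}
Inequalities of this kind are required for $f$ in $L_c^\infty$, the space of bounded functions with compact support.

We start with the case $m=0$. Put $\si=v^{1-p'}$, $f_Q=\frac1{|Q|}\int_Qf$ and
$$a_Q=(u_Q)^{1/p}(\si_Q)^{1/p'}.$$
The condition $\sup_Qa_Q<\infty$ is sufficient when $u=v$, but it is too weak in general. For the Hilbert
transform and $p=2$, the problem was solved in function-theoretic terms by M.~Cotlar and C.~Sadosky \cite{CS},
and in terms of testing conditions in \cite{La,LSSU}. Another line of research seeks sufficient conditions
in which the averages in $a_Q$ are enlarged, or ``bumped''. It goes back to C.~Neugebauer \cite{N}, who
determined when an $A_p$ weight can be inserted between $u$ and $v$. See \cite{CRV,L1,NRTV,Z} for later developments.

Less is known for $m\ge1$. The theorem of S.~Bloom \cite{B} assumes that both weights are in $A_p$.
For general weights, sufficient bump conditions were found by D.~Cruz-Uribe and K.~Moen \cite{CM} for $m=1$,
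and by A.~Lerner, S.~Ombrosi and I.~Rivera-R\'{\i}os \cite{LOR} for all $m$; see also \cite{CMT}.
By \cite[Corollary 1.3]{LOR}, (\ref{main}) follows from
\begin{equation}\label{bump}
\sup_Q\,(u_Q)^{1/p}\left(\frac1{|Q|}\int_Q\si\log^{\gamma}\Big(e+\frac{\si}{\si_Q}\Big)\right)^{1/p'}<\infty
\end{equation}
with $\gamma>\max((m+1)p'-1,mp'+1)$, together with the dual condition. In the other direction,
(\ref{bump}) with $\gamma=mp'$ is necessary if $T$ is non-degenerate and $u$ is doubling \cite[Theorem 1.5]{LOR}.
We are not aware of a characterization of (\ref{main}) in the literature, even for $m=1$, $p=2$ and the Hilbert transform.

Let $R=(R_1,\dots,R_n)$ be the vector of the Riesz transforms. For $n=1$ this is the Hilbert transform.
Our main result says that, as far as weights are concerned, commuting $m$ times with $BMO$ is the same as
applying the operator $m$ more times.

\begin{theorem}\label{thA}
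Let $m\in{\mathbb N}$ and $p=2$, and let $u,v$ be arbitrary weights. Then (\ref{main}) holds for $T=R_1,\dots,R_n$
if and only if there are weights $w_0=v,w_1,\dots,w_m,w_{m+1}=u$ such that
$$R:L^2(w_j)\to L^2(w_{j+1})\quad(j=0,\dots,m).$$
The best constant in (\ref{main}) is comparable to the infimum of
$\prod_{j=0}^m\|R\|_{L^2(w_j)\to L^2(w_{j+1})}$ over all such chains.
\end{theorem}

Thus the problem for commutators of every order reduces, without loss, to the case $m=0$.
On the line, each link of the chain can be described by \cite{CS} or by \cite{La,LSSU}.
For general $p$ the result takes the following form.

\begin{theorem}\label{thB}
Let $m\in{\mathbb N}$ and $p>1$, and let $u,v$ be arbitrary weights. Then (\ref{main}) holds for $T=R_1,\dots,R_n$
if and only if the compositions
\begin{equation}\label{words}
R_{l_m}\phi_mR_{l_{m-1}}\cdots\phi_1R_{l_0}\qquad(1\le l_j\le n,\ \|\phi_j\|_{L^\infty}\le1)
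\end{equation}
are uniformly bounded from $L^p(v)$ to $L^p(u)$. The best constants are comparable.
\end{theorem}

If all Calder\'on-Zygmund operators are considered together, we obtain intermediate weights for every $p$.
We also find that the domination of $T_b^m$ by iterates of the sparse operators
$A_{\cS}f=\sum_{Q\in\cS}f_Q\chi_Q$, on which \cite{LOR} is based, can be reversed.

\begin{theorem}\label{thC}
Let $m\in{\mathbb N}$ and $p>1$. For arbitrary weights $u,v$ the following are equivalent:
\begin{enumerate}
\item (\ref{main}) holds for every Calder\'on-Zygmund operator with Dini-continuous kernel;
\item $A_{\cS}^{m+1}:L^p(v)\to L^p(u)$ uniformly over sparse families $\cS$;
\item there are weights $w_0=v,w_1,\dots,w_{m+1}=u$ such that every Calder\'on-Zygmund operator with
Dini-continuous kernel maps $L^p(w_j)$ to $L^p(w_{j+1})$ for $j=0,\dots,m$.
\end{enumerate}
\end{theorem}

It is asked in \cite{LOR} whether doubling can be removed from the necessity of (\ref{bump}), and whether
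estimates of order $m$ imply those of order $m-1$ for arbitrary weights. For the Riesz transforms both answers are positive.

\begin{cor}\label{corD}
Suppose that (\ref{main}) holds for $T=R_1,\dots,R_n$ and some $m\in{\mathbb N}$, $p>1$. Then (\ref{bump})
holds with $\gamma=mp'$, and (\ref{main}) holds with $m-1$ in place of $m$ for every Calder\'on-Zygmund
operator with Dini-continuous kernel.
\end{cor}

For the Riesz transforms and $p\ne2$, these results show that a chain of weights with $m+1$ links is sufficient and a chain with
$m$ links is necessary. We do not claim that Theorem~\ref{thA} itself extends to $p\ne 2$.

Let us comment on the proofs. If $n=m=1$, Theorem \ref{thB} is a short consequence of Cotlar's identity, which can be written as
$H^1_{H\phi}f=H(\phi Hf)+\phi f$. In general there are two obstacles. First, this identity is not available for $n\ge2$.
Second, $T_b^m$ is a symmetric function of its $m$ symbols, while in (\ref{words}) the order of the factors matters.

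We show that both the commutators and the compositions are controlled by forms in which exactly one Riesz transform
keeps its cancellation. This is a higher order relative of the paraproduct expansions of first order commutators in
\cite{Ch,Ky}, with symbols written as balayages in the spirit of L.~Carleson \cite{C}. The main task is to recover
these forms from the commutators. For this we split every Carleson measure into a part that is almost invisible to $u$
and a part that is almost invisible to $\si$ (Lemma \ref{split}), and we restore the order of the symbols by a random
construction (Lemma \ref{order}). The weights $w_j$ then come from a Hahn-Banach argument of the Maurey and Rubio de Francia
type \cite[Ch.~VI]{GR}.

Section \ref{s2} collects the preliminaries. The unweighted estimates are proved in Section \ref{s3}.
In Section \ref{s4} we obtain the necessary bump condition and the splitting just mentioned.
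The theorems are proved in Section \ref{s5}.

We write $A\lesssim B$ when $A\le CB$, where $C$ depends only on $n,m,p$, on auxiliary exponents, and on $T$ when a general
$T$ is present. Two-sided estimates are denoted by $\simeq$, and $\ip fg=\int fg$.

\section{Preliminaries}\label{s2}
\subsection{Sparse families}
Cubes have sides parallel to the axes. We denote by $x_Q$, $\ell_Q$ and $\cD(Q)$ the center, the sidelength and the family of
dyadic subcubes of $Q$. We use the three lattice theorem \cite{LN}: if $\sD$ is a dyadic lattice, then the cubes $3Q$, $Q\in\sD$,
split into $3^n$ dyadic lattices. In particular, every cube is contained in a cube of comparable size from one of them.

A family $\cS$ of cubes, not necessarily dyadic, is called sparse if there are sets $E_Q\subset Q$ with $|Q|\lesssim|E_Q|$ and
$\sum_{Q\in\cS}\chi_{E_Q}\lesssim1$. This property is preserved by unions of boundedly many families and by dilating all cubes by a fixed factor.
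A non-negative sequence $\{c_Q\}_{Q\in\sD}$ is Carleson if $\sum_{P\in\cD(Q)}c_P|P|\lesssim|Q|$ for all $Q\in\sD$.
The following standard facts will often be used without reference.

\begin{prop}\label{tau}
Let $\tau_Q\ge0$ be numbers indexed by cubes, and let $\tau^*=\sup_Q\tau_Q\chi_Q$.
\begin{enumerate}
\item If $\{c_Q\}$ is a Carleson sequence or the indicator of a sparse family, then $\sum_Qc_Q\tau_Q|Q|\lesssim\int\tau^*$.
\item If $F\ge 0$ and $\tau_Q\le F$ on at least half of $Q$ for every $Q$, then $\int\tau^*\lesssim\int F$.
\item $\int\tau^*\lesssim\sup_{\cS}\sum_{Q\in\cS}\tau_Q|Q|$, where $\cS$ runs over finite sparse families.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) is clear for sparse families. For Carleson sequences, sum over the maximal dyadic cubes with $\tau_Q>s$ and integrate in $s$.
Part (ii) follows from the inclusion $\{\tau^*>s\}\subset\{M\chi_{\{F>s\}}\ge1/2\}$, where $M$ is the Hardy-Littlewood maximal operator.
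In (iii) we may assume that finitely many $\tau_Q$ are non-zero. List the cubes in decreasing order of $\tau_Q$, and select a cube if
less than half of it is covered by those selected earlier. The selected family $\cS$ is sparse, and (ii) applies with $F=\sum_{Q\in\cS}\tau_Q\chi_Q$.
\end{proof}

The next statement combines the testing theorem of \cite{LSU} with an estimate from \cite{H}; see \cite[Section 2]{L3}.

\begin{theorem}\label{mixed}
Let $\cS\subset\sD$ be sparse. Suppose that for all $Q\in\cS$ we have $a_Q\le a$ and $\sum_{P\in\cS,P\subseteq Q}w(P)\le Bw(Q)$
for both $w=u$ and $w=\si$. Then
$$\|A_{\cS}(\cdot\,\si)\|_{L^p(\si)\to L^p(u)}\lesssim a(B^{1/p}+B^{1/p'}).$$
\end{theorem}

\subsection{Calder\'on-Zygmund operators and the Riesz transforms}
We use Calder\'on-Zygmund operators with Dini-continuous kernel in the usual sense \cite[Section 2.1]{LOR}.
If $T_1,\dots,T_d$ are such operators with common constants and modulus of continuity, and $h_1,\dots,h_d\in L_c^\infty$,
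then there is a sparse family $\cS$ such that
\begin{equation}\label{sd}
\Big(\sum_\a|T_\a h_\a|^p\Big)^{1/p}\lesssim A_{\cS}\Big(\Big(\sum_\a|h_\a|^p\Big)^{1/p}\Big)\quad\text{a.e.,}
\end{equation}
uniformly in $d$. This is sparse domination for operator-valued kernels \cite{Lo}, applied to a diagonal operator on $\ell^p_d$.
The scalar estimate holds for $M$ as well.

Let $K(x)=c_nx/|x|^{n+1}$ be the kernel of $R$. Let $P_t$ denote both the Poisson kernel and convolution with it.
Fix an even function $\f\in C_c^\infty(B(0,1))$ with $\f\ge0$ and $\int\f=1$. Put $\f_t=t^{-n}\f(\cdot/t)$, $\f_0=\delta_0$ and $R^th=\f_t*Rh$.
The usual kernel estimates give, for $0\le s\le t$ and $t>0$,
\begin{equation}\label{ker}
|\f_s*\f_t*K-K\chi_{\{|x|>t\}}|+|(\f_t-P_t)*K|+t|\nabla_{x,t}(\f_t*K)|\lesssim P_t.
\end{equation}
A function is called vector-valued if it takes values in some Euclidean space ${\mathbb C}^d$. No constant will depend on $d$. For such $h\in L^2$ set
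$$V_h(x,t)=\big(|R^th(x)|^2+(P_t|h|(x))^2\big)^{1/2},\quad V_h(Q)=V_h(x_Q,\ell_Q),\quad V_h^*=\sup_{t>0}V_h(\cdot,t).$$
By (\ref{ker}), $t|\nabla_{x,t}V_h|\lesssim V_h$. Hence $V_h\simeq V_h(Q)$ on $3Q\times[\ell_Q/2,2\ell_Q]$.
Also $V_h^*$ is bounded by the maximal truncation of $Rh$ plus $CM|h|$, so $h\mapsto V_h^*$ is of weak type $(1,1)$. Finally, (\ref{ker}) gives
\begin{equation}\label{far}
|R^t(h\chi_{\R^n\setminus3Q})(x)|+|h|_{3Q}\lesssim V_h(Q)\qquad(x\in Q,\ 0\le t\le\ell_Q).
\end{equation}

\subsection{Carleson densities}
Let $\cM$ be the class of measurable functions $\mu\ge0$ on $\R^n\times(0,\infty)$, locally Lipschitz in $x$, such that
$$t|\nabla_x\mu|\le\mu\quad\text{and}\quad\int_Q\int_0^{\ell_Q}\mu\,dt\,dx\le|Q|\quad\text{for all cubes }Q.$$
Let $\cM_0$ consist of those $\mu\in\cM$ that vanish for $t$ outside some compact subset of $(0,\infty)$. By monotone convergence,
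it suffices to consider $\cM_0$ in estimates of positive quantities. Both classes are convex, so boundedly many densities can be
replaced by their average at the cost of a constant. With $\mu$ we associate
$$N(x,t)=1+\int_0^t\mu(x,s)\,ds,\qquad N_Q=N(\cdot,\ell_Q),$$
$$c_Q=\int_{\ell_Q/2}^{\ell_Q}\mu(x_Q,t)\,dt,\qquad \mu^\downarrow(x,t)=\int_t^\infty\mu(x,s)\frac{ds}s.$$
We call a function $\nu(x,t)$ admissible for $\mu$ if $|\nu|+t|\nabla_x\nu|\lesssim\mu$.

\begin{prop}\label{dens}
Let $\mu\in\cM$.
\begin{enumerate}
\item We have $\int_t^{2t}\mu\,ds+t\mu^\downarrow\lesssim1$, and a fixed multiple of $\mu^\downarrow$ is in $\cM$.
The sequence $\{c_Q\}$ is Carleson in every dyadic lattice.
\item If $\nu$ is admissible, then $\|\int_0^\infty\nu\,dt\|_{BMO}\lesssim1$ and
$$\int_\rho^\infty|\nu(x,t)-\nu(y,t)|\,dt\lesssim\rho\mu^\downarrow(x,\rho)\lesssim1\qquad(|x-y|\lesssim\rho).$$
\item There is $\kappa=\kappa_n>0$ with $(e^{2\kappa N_Q})_Q\lesssim1$. If $t\ge\ell_Q$ and $i\ge 0$, then $(N(\cdot,t)^i)_Q\lesssim\inf_QN(\cdot,t)^i$.
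\item For every sparse family $\cS$ there is $\mu_{\cS}\in\cM$ such that
$$\mu_{\cS}(x,t)\gtrsim\sum_{Q\in\cS}\ell_Q^{-1}\chi_{3Q}(x)\chi_{(\ell_Q/2,\ell_Q]}(t).$$
In particular, if $\mu\gtrsim\mu_{\cS}$, then $\sum_{Q\in\cS,\ell_Q\le t}\chi_Q\lesssim N(\cdot,t)$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\mu(y,t)\le e^{|x-y|/t}\mu(x,t)$. Averaging over a cube of sidelength $2t$ gives $\int_t^{2t}\mu\,ds\lesssim1$, and hence $t\mu^\downarrow\lesssim1$.
The rest of (i) follows from $\int_0^t\mu^\downarrow ds=\int_0^t\mu\,ds+t\mu^\downarrow$ and $\sum_{P\in\cD(Q)}c_P\chi_P\lesssim N_Q$.

The displayed bound in (ii) follows from the mean value theorem. It shows that $\int_{\ell_Q}^\infty\nu\,dt$ has bounded oscillation on $Q$,
while $\int_0^{\ell_Q}|\nu|\,dt$ has bounded average on $Q$. This proves (ii). In particular, $\|N_Q\|_{BMO}\lesssim1$ and $(N_Q)_Q\le2$,
so the John-Nirenberg inequality gives the first part of (iii). The second part follows since $N(x,t)\le N_Q(x)+N(y,t)+C$ for $x,y\in Q$.

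For (iv), take a small multiple of $\sum_{Q\in\cS}t^{-1}e^{-|x-x_Q|/t}\chi_{(\ell_Q/2,\ell_Q]}(t)$. Its integral over $P\times(0,\ell_P)$ is at most
$C\sum_{\ell_Q<2\ell_P}|E_Q|e^{-{\rm dist}(x_Q,P)/(4\ell_P)}\lesssim|P|$.
\end{proof}

\section{Sparse bounds with cancellation}\label{s3}
No weights appear in this section.

\subsection{Positive forms}
For $f,g\ge0$ put $\cL_0(f,g)=\ip fg$ and
$$\cL_r(f,g)=\max_{i+j=r-1}\,\sup_{\mu\in\cM}\int\sup_{Q\ni x}\,(fN_Q^i)_Q(gN_Q^j)_Q\,dx\qquad(r\in{\mathbb N}).$$
Here and below $i,j$ are non-negative integers. These forms are symmetric, monotone and sublinear in each variable, and $\cL_r\lesssim\cL_{r+1}$.
For $\mu\in\cM$ and $j\ge1$ define
$$U_jf(x)=\int_0^\infty P_tf(x)\,\mu(x,t)N(x,t)^{j-1}dt,\qquad U=U_1.$$

\begin{lemma}\label{calc}
We have $U_j\lesssim(I+U)^j$ on non-negative functions. Further, for $r\ge0$,
$$\cL_r(A_{\cS}f,g)\lesssim\cL_{r+1}(f,g)\quad\text{and}\quad\cL_r(U_jf,g)+\cL_r(U_j^*f,g)\lesssim\cL_{r+j}(f,g).$$
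\end{lemma}

\begin{proof}
Let $j\ge2$. Write $N(x,t)^{j-1}=1+(j-1)\int_0^t\mu N^{j-2}ds$ and change the order of integration.
If $|x-y|<s$, then $\int_s^\infty\mu(x,t)P_tf(x)\,dt\lesssim Uf(y)$, so this integral is at most $CP_s(Uf)(x)$.
Hence $U_j\lesssim U+U_{j-1}U$, which gives the first claim.

The estimate for $A_{\cS}$ is clear if $r=0$. Let $i+j=r-1$. We have to bound
$$\sum_{Q\in\cS'}(N_Q^iA_{\cS}f)_Q(gN_Q^j)_Q|Q|,$$
where $\cS'$ is sparse, and we may assume that $\mu\gtrsim\mu_{\cS}+\mu_{\cS'}$. If $P\in\cS$ meets $Q$ and $\ell_P\le\ell_Q$, then
$f_P\int_PN_Q^i\lesssim\int_PfN_Q^i$ by Proposition \ref{dens}(iii). Therefore
$$(N_Q^iA_{\cS}f)_Q\lesssim(fN_Q^{i+1})_{3Q}+\sum_{P\in\cS:\,\ell_P>\ell_Q,\,Q\subset3P}f_P.$$
The first term contributes at most $C\cL_{r+1}(f,g)$. So does the second, since for fixed $P$ the sum of $\int_QgN_Q^j$ over the relevant $Q$
is at most $C\int_{3P}gN_P^{j+1}$.

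Finally, $\ip{Uf}g\lesssim\iint P_tf\,P_tg\,\mu\,dx\,dt$, so $U$ is bounded on $L^2$ by Carleson's lemma. By Proposition \ref{dens}(i), its kernel
$\int\mu(x,t)P_t(x-y)\,dt$ is a Calder\'on-Zygmund kernel with modulus of continuity $Cs\log(e/s)$. Thus (\ref{sd}) applies to $U$ and $U^*$.
The remaining estimates follow by monotone convergence and iteration.
\end{proof}

The next lemma is a variant of the stopping argument in \cite{L2}.

\begin{lemma}\label{tree}
Let $h,k\in L_c^\infty$ be vector-valued and supported in a cube $Q_0$. There is a sparse family $\cS\subset\cD(Q_0)$ such that for a.e. $x\in Q_0$,
\begin{align}
|R^th(x)|&\lesssim\sum_{Q\in\cS,\,\ell_Q\ge t}|h|_{3Q}\chi_Q(x)\qquad(0\le t\le\ell_{Q_0}),\label{tr1}\\
|Rh(x)||Rk(x)|&\lesssim\sum_{Q\in\cS}\big(V_h(Q)|k|_{3Q}+V_k(Q)|h|_{3Q}\big)\chi_Q(x).\label{tr2}
\end{align}
In particular, $V_h^*\lesssim A_{\cS'}|h|$ on $Q_0$ for some sparse family $\cS'$.
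\end{lemma}

\begin{proof}
Start with $Q_0$. Given $Q\in\cS$, add to $\cS$ the maximal cubes $Q'\in\cD(Q)$ for which $V_{h\chi_{3Q}}(Q')>C|h|_{3Q}$ or
$V_{k\chi_{3Q}}(Q')>C|k|_{3Q}$. By the weak type estimate, they cover at most half of $Q$ if $C$ is large. Hence $\cS$ is sparse.

Let $Q_0\supset\dots\supset Q_r$ be the cubes of $\cS$ that contain $x$ and have sidelength at least $t$. Then
$$R^th(x)=\sum_{s=0}^r\Delta_s(h),\qquad\Delta_s(h)=R^t(h\chi_{3Q_s\setminus3Q_{s+1}})(x),\qquad Q_{r+1}=\emptyset.$$
For $s<r$ the dyadic parent of $Q_{s+1}$ does not satisfy the stopping condition. So (\ref{far}) gives
$|\Delta_s(h)|\lesssim V_{h\chi_{3Q_s}}(Q_{s+1})\lesssim|h|_{3Q_s}$. The same bound holds for $s=r$. Indeed, if $t>0$, the smallest dyadic cube
containing $x$ with sidelength at least $t$ does not satisfy the stopping condition for $Q_r$, and for $t=0$ we pass to the limit.
This proves (\ref{tr1}).

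For (\ref{tr2}), take $t=0$, expand the tensor product of $\sum_s\Delta_s(h)$ and $\sum_s\Delta_s(k)$, and group the terms by the larger index $s$.
It remains to note that $\sum_{s'<s}\Delta_{s'}(h)=R(h\chi_{\R^n\setminus3Q_s})(x)$, and to apply (\ref{far}) to $h$ and $k$.
\end{proof}

\subsection{Forms with one singular factor}
Let $f,g\in L_c^\infty$ be non-negative. Put $\cB_0(f)=\{h:|h|\le f\}$. For $i\ge1$, let $\cB_i(f)$ consist of the scalar functions
\begin{equation}\label{bal}
h=\int_0^\infty\f_t*h_t\,dt,\qquad|h_t|\le f\mu(\cdot,t)N(\cdot,t)^{i-1}\ \text{ for some }\mu\in\cM_0.
\end{equation}
Such functions belong to $L_c^\infty$ and satisfy $|h|\lesssim U_i^*f$. Our main object is the symmetric form
$$\La_m(f,g)=\cL_m(f,g)+\sup\{|\ip{Rh}k|:h\in\cB_i(f),\ k\in\cB_j(g),\ i+j=m\}\quad(m\ge0).$$
We also put $\La_{-1}(f,g)=\ip fg$ and, for vector-valued $h$ and $j\ge1$,
$$\Theta_j(h,g)=\sup_{\mu\in\cM}\iint V_h\,g\,\mu N^{j-1}dx\,dt.$$
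If $k\in\cB_j(g)$ and $j\ge1$, then
\begin{align}
|\ip hk|+|\ip{Rh}k|&\lesssim\Theta_j(h,g)&&\text{for scalar }h\in L^2,\label{th1}\\
\Theta_j(h,g)&\lesssim\La_{i+j}(f,g)&&\text{for }h\in\cB_i(f).\label{th2}
\end{align}
The first estimate follows from $\ip{Rh}k=\int\ip{R^th}{k_t}dt$ and $\f_t\lesssim P_t$. For the second, choose $k_t$ according to the phase of a component of $R^th$,
and note that the term $P_t|h|$ contributes $\ip{U_j|h|}g\lesssim\cL_{i+j}(f,g)$.

Write $R_{\vec b}=[b_1,[b_2,\dots,[b_m,R]\dots]]$. This expression is symmetric and multilinear in the symbols.
If they are bounded and Lipschitz, then $R_{\vec b}$ has the locally integrable kernel $K(x-y)\prod_\a(b_\a(x)-b_\a(y))$.
Let $\nu_1,\dots,\nu_m$ be admissible for $\mu\in\cM_0$. For $I\subset\{1,\dots,m\}$ put
$$B_\a(x,t)=\int_0^t\nu_\a(x,s)\,ds,\quad B_I=\prod_{\a\in I}B_\a,\quad\Pi_If=\int_0^\infty\f_t*(f\partial_tB_I)\,dt,$$
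with the convention $\Pi_\emptyset f=f$. A fixed multiple of $\Pi_If$ lies in $\cB_{|I|}(|f|)$.

\begin{lemma}\label{expand}
Let $b_\a=\int_0^\infty\nu_\a\,dt$. For all $f,g\in L_c^\infty$,
$$\Big|\ip{R_{\vec b}f}g-\sum_{I\subset\{1,\dots,m\}}(-1)^{|I|}\ip{R\Pi_If}{\Pi_{I^c}g}\Big|\lesssim\cL_m(|f|,|g|).$$
\end{lemma}

\begin{proof}
We will bound all errors by expressions of the form
\begin{equation}\label{err}
\iint P_t\big(|f|N(\cdot,t)^i\big)\,|g|\,\mu N^{j-1}dx\,dt\qquad(i+j=m,\ j\ge1),
\end{equation}
possibly with $f$ and $g$ interchanged. Since $P_t\lesssim P_tP_s$ for $s\le t$, we have $P_t(|f|N(\cdot,t)^i)\lesssim P_t(|f|+U_i^*|f|)$ for $i\ge1$.
Thus (\ref{err}) is at most $C\cL_m(|f|,|g|)$ by Lemma \ref{calc}.

Put $\rho=|x-y|$ and replace each factor $b_\a(x)-b_\a(y)$ in the kernel by $B_\a(x,\rho)-B_\a(y,\rho)$.
By Proposition \ref{dens}, the kernel changes by at most a multiple of
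$$\rho^{1-n}\mu^\downarrow(x,\rho)\big(N(x,\rho)+N(y,\rho)\big)^{m-1}
\lesssim\int_{\rho/2}^\rho P_t(x-y)\mu^\downarrow(x,t)\big(N(x,t)+N(y,t)\big)^{m-1}dt.$$
This leads to (\ref{err}) with the density $\mu+\mu^\downarrow$.

The new kernel is $\sum_I(-1)^{|I|}K(x-y)B_I(y,\rho)B_{I^c}(x,\rho)$. Up to the sign, the term with index $I$ equals
$$\int_0^\infty\!\!\int_0^\infty K(x-y)\chi_{\{|x-y|>\max(s,t)\}}\,\partial_sB_I(y,s)\,\partial_tB_{I^c}(x,t)\,ds\,dt,$$
where $\partial_sB_\emptyset\,ds$ is understood as the unit mass at $s=0$. If the truncated kernel is replaced by $\f_s*\f_t*K$, we obtain
$\ip{R\Pi_If}{\Pi_{I^c}g}$. By (\ref{ker}), the two kernels differ by at most $CP_{\max(s,t)}(x-y)$.
Integrating first in the smaller of $s$ and $t$, we again arrive at (\ref{err}).
\end{proof}

\begin{cor}\label{upper}
For $b\in BMO$ and $f,g\in L_c^\infty$, we have $|\ip{R_b^mf}g|\lesssim\|b\|_{BMO}^m\La_m(|f|,|g|)$.
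\end{cor}

\begin{proof}
Let $\|b_\a\|_{BMO}\lesssim1$ for all $\a$. A component of $\ip{R_{\vec b}f}g$ can be written as $\ip{b_1}G$, where $G\in L^2$ does not depend on $b_1$,
has compact support and has mean zero. By the $H^1$--$BMO$ duality \cite{S}, $|\ip{b_1}G|\lesssim\|\sup_t|\f_t*G|\|_{L^1}<\infty$.
By Proposition \ref{tau}(iii), this is at most
$$C\sum_{Q\in\cS}|\f_{t_Q}*G(y_Q)||Q|=C\ip{\beta}G,\qquad\beta=\sum_{Q\in\cS}\varepsilon_Q|Q|\f_{t_Q}(\cdot-y_Q),$$
for a finite sparse family $\cS$ and suitable $y_Q\in Q$, $t_Q\in(\ell_Q/2,\ell_Q]$ and $|\varepsilon_Q|=1$.
We can write $\beta=\int\nu\,dt$ with $\nu$ admissible for $\mu_{\cS}\in\cM_0$. Replace the symbols in this way one at a time, and apply Lemma \ref{expand}.
\end{proof}

\subsection{Comparison with compositions}
Let $\Omega_m(f,g)$ be the supremum of $|\ip{S(\phi_0f)}{\phi_{m+1}g}|$ over all operators $S$ in (\ref{words}) and all $|\phi_0|,|\phi_{m+1}|\le1$.
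We will show that $\Omega_m\simeq\La_m$.

\begin{lemma}\label{step}
Let $m\ge0$, let $h\in L_c^\infty$ be vector-valued, and let $f,F,g\in L_c^\infty$ be non-negative. If $|h|\le f$ and $F\le f+|Rh|$, then
$$\La_{m-1}(F,g)\lesssim\La_m(f,g).$$
\end{lemma}

\begin{proof}
The components of the maps $\phi\mapsto R(\phi f)$ and $\phi\mapsto R^t(\phi f)$ act from $L^\infty$ into $L^1(g\,dx)$ and $L^1(g\mu N^{m-1}dx\,dt)$,
with norms at most $\La_0(f,g)$ and $\La_m(f,g)$, respectively. By Grothendieck's inequality \cite[Theorem 1.f.14]{LiT}, they have $\ell^2$-valued
extensions with comparable norms. Therefore
\begin{equation}\label{gro}
\ip{|Rh|}g\lesssim\La_0(f,g),\qquad\Theta_m(h,g)\lesssim\La_m(f,g)\quad(m\ge1).
\end{equation}
This settles the case $m=0$.

Next we claim that for vector-valued $k\in L_c^\infty$, $G\ge0$ and $j\ge1$,
\begin{equation}\label{shift}
\Theta_j(k,A_{\cS}G)+\Theta_j(k,U^*G)\lesssim\Theta_{j+1}(k,G)+\cL_2(|k|,G).
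\end{equation}
By (\ref{sd}) and monotone convergence, it suffices to consider $A_{\cS}$ with $\cS$ finite. So we have to estimate
$\sum_{Q\in\cS}G_Q\int_Q\int_0^\infty V_k\,\mu N^{j-1}dt\,dx$, and we may assume that $\mu\gtrsim\mu_{\cS}$.
If $t>\ell_Q$, then $V_k\mu$ is essentially constant on $Q$, and Proposition \ref{dens}(iii) gives
$$G_Q\int_QV_k\,\mu N^{j-1}dx\lesssim\int_QV_k\,G\,\mu N^{j-1}dx.$$
Summation over $Q$ produces one more factor $N$, so this range contributes at most $C\Theta_{j+1}(k,G)$. For the other range,
$$\int_Q\int_0^{\ell_Q}V_k\,\mu N^{j-1}dt\,dx\lesssim\sum_{P\in\cD(Q)}c_PV_k(P)|P|\lesssim\int_QV_k^*.$$
Its contribution is thus at most $C\ip{V_k^*}{A_{\cS}G}\lesssim\cL_2(|k|,G)$, by Lemmata \ref{tree} and \ref{calc}. This proves (\ref{shift}).

Now let $m\ge1$. By Lemma \ref{tree}, $F\lesssim A_{\cS}f$ for some sparse $\cS$. Hence $\cL_{m-1}(F,g)\lesssim\cL_m(f,g)$.
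Let $h'\in\cB_i(F)$ and $k\in\cB_j(g)$, where $i+j=m-1$. If $i\ge1$, then $j+2\le m$, and (\ref{th1}), (\ref{shift}) and (\ref{th2}) give
$$|\ip{Rh'}k|\lesssim\Theta_i(k,F)\lesssim\Theta_{i+1}(k,f)+\cL_2(|k|,f)\lesssim\La_m(f,g).$$
If $i=0$, then by (\ref{tr2}) and Proposition \ref{dens}(iv),
$$|\ip{Rh'}k|\le\int(f+|Rh|)|Rk|\lesssim\cL_1(f,|k|)+\Theta_1(k,f)+\Theta_1(h,|k|).$$
The first two terms are at most $C\La_m(f,g)$. For the third, use $|k|\lesssim(I+U^*)^{m-1}g$ and apply (\ref{shift}) at most $m-1$ times.
Together with Lemma \ref{calc}, this gives $\Theta_1(h,|k|)\lesssim\Theta_m(h,g)+\cL_m(f,g)$. It remains to use (\ref{gro}).
\end{proof}

For the converse we need a lower bound for the Riesz transforms. For $0\le f\in L^2$ put $Wf=(f^2+|Rf|^2)^{1/2}$.

\begin{lemma}\label{lower}
If $0\le f\in L^2$, then $V_f(Q)\lesssim Wf$ on at least three quarters of every cube $Q$.
\end{lemma}

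\begin{proof}
Assume that $f\ne0$, and let $\Phi=(P_tf,P_tRf)$. By (\ref{ker}), $|\Phi|\simeq V_f$. Fix $\frac{n-1}n<q<r<1$.
By the theorem of E.~Stein and G.~Weiss \cite{SW}, $|\Phi|^q$ is subharmonic, and so
\begin{equation}\label{subh}
|\Phi(y,t)|^q\le P_t\big((Wf)^q\big)(y).
\end{equation}
Let $D_l=B(y,2^lt)$, $l\ge0$. For $x\in D_l$, the size and smoothness of the kernels give
$$|Rf(x)-R(f\chi_{D_{l+1}})(x)-P_tRf(y)|+f_{D_{l+1}}\lesssim2^lP_tf(y).$$
Hence, by Kolmogorov's inequality,
\begin{equation}\label{kol}
\big((Wf)^r\big)_{D_l}^{1/r}\lesssim2^l|\Phi(y,t)|.
\end{equation}
It follows that the complement of $D_L$ contributes at most $C\sum_{l>L}2^{-l(1-q)}|\Phi(y,t)|^q$ to the right-hand side of (\ref{subh}).
For a large dimensional constant $L$ this can be absorbed, and then $|\Phi(y,t)|^q\lesssim((Wf)^q)_{D_L}$.

Choose $(y,t)$ so that $D_L$ is inscribed in $Q$. Using (\ref{kol}) again, we get
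$$\big((Wf)^r\big)_Q^{1/r}\lesssim V_f(Q)\lesssim\big((Wf)^q\big)_Q^{1/q}.$$
Thus $w=(Wf)^q$ satisfies a reverse H\"older inequality, and $w\in A_\infty$ with dimensional constants.
Such a weight satisfies $w\gtrsim w_Q$ on three quarters of $Q$.
\end{proof}

\begin{lemma}\label{equiv}
For $m\ge1$ and non-negative $f,g\in L_c^\infty$, we have $\Omega_m(f,g)\simeq\La_m(f,g)$.
\end{lemma}

\begin{proof}
To estimate $\Omega_m$, truncate $\phi_1,\dots,\phi_{m+1}$ successively so that each of them is multiplied by a function bounded on its support, and has compact support.
This is allowed by $L^2$ continuity. Then $m+1$ applications of Lemma \ref{step} give $\Omega_m\lesssim\La_m$.

For the converse, put $R_0=I$. Allowing the value $l_j=0$ in (\ref{words}) does not change $\Omega_m$, because $e^{-isx_1}R_1e^{isx_1}$ tends strongly in $L^2$
to a unimodular multiple of $I$ as $s\to\infty$. Also, $Wh=\sum_{l=0}^n\psi_lR_lh$ with real functions $|\psi_l|\le1$ depending on $h$.
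Hence any pairing of $f$ and $g$ that involves $m+1$ applications of $W$, and multipliers bounded by one, is at most $C\Omega_m(f,g)$.

We have $(gN_Q^j)_Q\lesssim(W^jg)_Q$ for all $j\ge0$. Indeed, if this holds for $j-1$, then by Lemma \ref{lower},
\begin{equation}\label{most}
(gN_P^{j-1})_P\lesssim W^jg\quad\text{on three quarters of every cube }P,
\end{equation}
and Proposition \ref{tau} gives
$$\int_QgN_Q^j\lesssim\int_Qg+\sum_{P\in\cD(Q)}c_P(gN_P^{j-1})_P|P|\lesssim\int_QW^jg.$$
So (\ref{most}) holds for all $j\ge1$. By Proposition \ref{tau}(ii),
$$\cL_m(f,g)\lesssim\max_{i+j=m-1}\ip{W^{i+1}f}{W^{j+1}g}\lesssim\Omega_m(f,g).$$
In the same way, for $0\le h\in L^2$,
\begin{equation}\label{thw}
\Theta_j(h,g)\lesssim\sup_\mu\sum_{P\in\sD}c_PV_h(P)(gN_P^{j-1})_P|P|\lesssim\ip{Wh}{W^jg}.
\end{equation}

Let $h\in\cB_i(f)$ and $k\in\cB_j(g)$, where $i+j=m$. By symmetry we may assume that $j\ge1$. Splitting $h$ (or $h_t$) into four parts, we may also assume that $h\ge0$.
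Then $|\ip{Rh}k|\lesssim\ip{Wh}{W^jg}$, which suffices if $i=0$. If $i\ge1$, we expand $Wh$ as above and apply (\ref{th1}) and (\ref{thw}) once more:
$$\ip{Wh}{W^jg}\le\sum_{l,\pm}|\ip h{R_l(\psi_l^\pm W^jg)}|\lesssim\sum_{l,\pm}\ip{W^if}{W(\psi_l^\pm W^jg)}\lesssim\Omega_m(f,g).$$
This completes the proof.
\end{proof}

\section{A necessary condition and a splitting of Carleson measures}\label{s4}
Throughout this section we assume that (\ref{main}) holds for $R_1,\dots,R_n$ with $C\le1$, which can be arranged by multiplying $u$ by a constant.
We call $f,g\in L_c^\infty$ normalized if $\|f\|_{L^p(v)}\le1$ and $\|g\|_{L^{p'}(u^{1-p'})}\le1$. By polarization, for normalized $f,g$ and complex symbols,
\begin{equation}\label{pol}
|\ip{R_{\vec b}f}g|\lesssim\prod_{\a=1}^m\|b_\a\|_{BMO}.
\end{equation}
This condition is symmetric under the interchange of $(f,\si,p)$ and $(g,u,p')$.

\subsection{The bump condition without doubling}
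The Fourier argument below is of the kind used in \cite{LT}, and the choice of the symbol is taken from \cite{LOR}.

\begin{lemma}\label{nec}
Condition (\ref{bump}) holds with $\gamma=mp'$. Moreover, for all $\mu\in\cM$ and all cubes $Q$,
\begin{equation}\label{nb}
\Big(\frac1{\si(Q)}\int_QN_Q^{mp'}\si\Big)^{1/p'}+\Big(\frac1{u(Q)}\int_QN_Q^{mp}u\Big)^{1/p}\lesssim\frac1{a_Q}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta(x)=x|x|^{n-1}\eta(x)$, where $\eta\in C_c^\infty$ equals $1$ on $[-1,1]^n$. A dyadic decomposition near the origin shows that $\widehat\theta\in L^1$.
Since modulations preserve the norms of $f$ and $g$, we may multiply the kernel in (\ref{pol}) by $\theta((x-y)/\ell_Q)$.
As $K(x)\cdot\theta(x/\ell_Q)=c_n|Q|^{-1}$ on $Q-Q$, we obtain
\begin{equation}\label{flat}
\frac1{|Q|}\Big|\int_Q\int_Q(b(x)-b(y))^mf(y)g(x)\,dy\,dx\Big|\lesssim\|b\|_{BMO}^m
\end{equation}
for normalized $f,g$ and bounded Lipschitz $b$. By mollification, this extends to compactly supported $b\in BMO$.

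Take $b=e^{i\xi\cdot x}$, replace $g$ by $b^{-m}g$, and let $|\xi|\to\infty$. The Riemann-Lebesgue lemma gives $|f_Q||g_Q||Q|\lesssim1$.
Hence $\si$ is locally integrable and $a_Q\lesssim1$. By Muckenhoupt's theorem \cite[Ch.~IV]{GR}, $M:L^p(v)\to L^{p,\infty}(u)$.

Now let $b=\log^+(M(\si\chi_Q)/\si_Q)$. Then $\|b\|_{BMO}\lesssim1$ by \cite{CR}, and the weak type estimate gives $u(\{b>s\})\lesssim e^{-ps}a_Q^{-p}u(Q)$.
Take $s=\log(C/a_Q)$ with $C$ large, so that $E=\{x\in Q:b\le s\}$ satisfies $u(E)\ge u(Q)/2$.
Apply (\ref{flat}) to non-negative $f,g$ supported in $\{b>s\}$ and $E$, respectively. By duality,
$$a_Q\Big(\frac1{\si(Q)}\int_Q(b-s)_+^{mp'}\si\Big)^{1/p'}\lesssim1.$$
Since $a_Q(1+s)^m\lesssim1$, the same holds with $1+b$ in place of $(b-s)_+$. As $b\ge\log^+(\si/\si_Q)$ on $Q$, this proves (\ref{bump}).

At almost every point of $Q$, either $\kappa N_Q\le b$ or $\si\le\si_Qe^{\kappa N_Q}$. So Proposition \ref{dens}(iii) gives
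$\int_QN_Q^{mp'}\si\lesssim\int_Q(1+b)^{mp'}\si$. This is the first half of (\ref{nb}). The second half is symmetric.
\end{proof}

Multiplying $u$ by one more constant, we assume from now on that $a_Q\le1$, and we put $\la_Q=\log(e/a_Q)$.
Applying (\ref{nb}) to the densities $\mu_{\cS}$ and using Proposition \ref{tau}(iii), we get
\begin{equation}\label{ent}
\int\sup_{P\subset Q}w_P\chi_P\lesssim a_Q^{-1/m}w(Q)\qquad(w=u\text{ or }w=\si).
\end{equation}

\subsection{The splitting}
The next lemma improves the power of $1/a_Q$ in (\ref{nb}) to a logarithm, provided that each weight is tested only against its own part of $\mu$.

\begin{lemma}\label{split}
Every $\mu\in\cM_0$ is a sum of non-negative admissible functions $\mu'$ and $\mu''$ with the following property. If
$$Y_Q=1+\int_0^{\ell_Q}\mu''(\cdot,t)\,dt\quad\text{and}\quad Z_Q=1+\int_0^{\ell_Q}\mu'(\cdot,t)\,dt,$$
then for every cube $Q$ and every $q\in{\mathbb N}$,
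$$\int_QY_Q^q\si\lesssim\la_Q^q\si(9Q)\quad\text{and}\quad\int_QZ_Q^qu\lesssim\la_Q^qu(9Q).$$
\end{lemma}

\begin{proof}
Let $P$ run over the triples of the standard dyadic cubes. For each sidelength choose a partition of unity $\{\eta_P\}$ with
$0\le\eta_P\le\chi_P$ and $\ell_P|\nabla\eta_P|\lesssim1$. Then $\mu=\sum_P\mu_P$, where $\mu_P=\mu\,\eta_P(x)\chi_{(\ell_P/2,\ell_P]}(t)$.
Every subsum is admissible, and $\int\mu_P\,dt\lesssim c_P\chi_P$. We will assign each $\mu_P$ either to $\mu'$ or to $\mu''$.
The cubes $P$ form $3^n$ dyadic lattices, which we treat separately. Let $\sD$ be one of them.

For $P\subseteq Q$ in $\sD$ put $d(Q,P)=\int_{\ell_P}^{\ell_Q}\mu(x_P,t)\,dt$. By Proposition \ref{dens}(ii), this number changes by at most a constant
if $x_P$ is replaced by any point of $3P$. Consequently, for $l\ge1$,
\begin{align}
\sum_{P\subseteq Q:\,d(Q,P)\le l}c_P\chi_{3P}&\lesssim l,\label{near}\\
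\sum_{P\subseteq Q:\,d(Q,P)\ge l-1}c_P|P|&\lesssim\int_{Q\cap\{N_Q\ge l-C\}}N_Q\lesssim e^{-\kappa l}|Q|.\label{deep}
\end{align}

Let $D=2(p'+1)/\kappa$. Denote by $\widehat P$ the smallest cube $Q\in\sD$ containing $P$ such that $d(Q,P)\ge D\la_{3Q}$, if there is one.
Assign $P$ to $\mu'$ if $\widehat P$ exists and $u_{3P}\le u_{3\widehat P}$. Otherwise assign it to $\mu''$.

Let ${\mathcal F}$ be one of these two classes. Put $w=u$ for the first class and $w=\si$ for the second. If $P\in{\mathcal F}$ and $\widehat P$ exists, then
\begin{equation}\label{rule}
w_{3P}\le a_{3\widehat P}^{-p'}\,w_{3\widehat P}.
\end{equation}
For the first class this is clear. For the second, $a_{3P}\le1$ gives
$\si_{3P}\le(u_{3P})^{-p'/p}\le(u_{3\widehat P})^{-p'/p}$, and the last expression is the right-hand side of (\ref{rule}).

For $l\in{\mathbb N}$ and $Q\in\sD$ set
$${\mathcal F}_l=\{P\in{\mathcal F}:l-1\le d(\widehat P,P)<l\},\qquad{\mathcal F}_l(Q)=\{P\in{\mathcal F}_l:\widehat P\subseteq Q\}.$$
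If $P\in{\mathcal F}_l$, then $1/a_{3\widehat P}\le e^{l/D}$. For $s>0$, apply (\ref{deep}) to the maximal cubes among those $\widehat P$, $P\in{\mathcal F}_l(Q)$,
for which $w_{3\widehat P}>s$. Integrating in $s$, we obtain
$$\sum_{P\in{\mathcal F}_l(Q)}c_P|P|\,w_{3\widehat P}\lesssim e^{-\kappa l}\int\sup_{P\in{\mathcal F}_l(Q)}w_{3\widehat P}\,\chi_{3\widehat P}.$$
The cubes $3\widehat P$ lie in $3Q$ and belong to $3^n$ dyadic lattices. Applying (\ref{ent}) to the maximal ones in each lattice, we see that the last integral
is at most $Ce^{l/D}w(3Q)$. By (\ref{rule}) and the choice of $D$,
\begin{equation}\label{small}
\sum_{P\in{\mathcal F}_l(Q)}c_Pw(3P)\lesssim e^{-\kappa l/2}w(3Q).
\end{equation}

If $P\subseteq Q$ and $P\in{\mathcal F}_l\setminus{\mathcal F}_l(Q)$, then $d(Q,P)<l$. So (\ref{near}) and (\ref{small}) give
$$\sum_{P\in{\mathcal F}_l,\,P\subseteq Q}c_Pw(3P)\lesssim l\,w(3Q)\qquad(Q\in\sD).$$
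Using this $q-1$ times and then (\ref{small}), we get
$$\int\Big(\sum_{P\in{\mathcal F}_l(Q)}c_P\chi_P\Big)^qw
\le q!\sum_{\substack{P_1\supseteq\dots\supseteq P_q\\ P_i\in{\mathcal F}_l(Q)}}c_{P_1}\cdots c_{P_q}w(3P_q)\lesssim l^{q-1}e^{-\kappa l/2}w(3Q).$$
The cubes $P\subseteq Q$ of ${\mathcal F}$ that belong to no ${\mathcal F}_l(Q)$ satisfy $d(Q,P)<D\la_{3Q}$, so (\ref{near}) applies to them.
Summing in $l$ by Minkowski's inequality, we conclude that
$$\int\Big(\sum_{P\in{\mathcal F},\,P\subseteq Q}c_P\chi_P\Big)^qw\lesssim\la_{3Q}^qw(3Q)\qquad(Q\in\sD).$$

An arbitrary cube $Q$ meets at most $2^n$ cubes $Q'\in\sD$ with $\ell_Q\le\ell_{Q'}<2\ell_Q$. They satisfy $Q\subset3Q'\subset9Q$, and hence $\la_{3Q'}\lesssim\la_Q$.
Applying the last estimate to them completes the proof.
\end{proof}

In the rest of this section $\mu=\mu'+\mu''$ is as in Lemma \ref{split}, and $f,g$ are non-negative and normalized.

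\begin{lemma}\label{low}
Let $i+j=m-1$, and let $\tilde N$ be associated with any $\tilde\mu\in\cM$. Then
$$\int\sup_{Q\ni x}\,(fY_Q\tilde N_Q^i)_Q(gZ_Q\tilde N_Q^j)_Q\,dx\lesssim1.$$
In particular, $\cL_m(f,g)\lesssim1$.
\end{lemma}

\begin{proof}
Denote the product of averages by $\tau_Q$. It suffices to bound $\sum_{Q\in\cS}\tau_Q|Q|$ for sparse $\cS$.
After splitting $\cS$ into $3^n$ parts, we may assume that each $9Q$ lies in a cube $Q^*$ of comparable size from a fixed dyadic lattice.
The cubes $Q^*$ form a sparse family, and each of them occurs a bounded number of times.

Since $i,j<m$, we can take $q$ so large that the exponents given by
$$\frac1r=1-\frac i{mp'}-\frac2q,\qquad\frac1s=1-\frac j{mp}-\frac2q$$
satisfy $1<r<p$ and $1<s<p'$. Let $F$ be the dyadic $L^r(\si)$ maximal function of $f/\si$, and let $G$ be the dyadic $L^s(u)$ maximal function of $g/u$.
Then $\|F\|_{L^p(\si)}+\|G\|_{L^{p'}(u)}\lesssim1$. Apply H\"older's inequality on $Q^*$, with respect to $\si$, to the four factors
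$f/\si$, $\tilde N_{Q^*}^i$, $Y_Q\chi_Q$ and $\chi_Q$. By (\ref{nb}) and Lemma \ref{split},
$$(fY_Q\tilde N_Q^i)_Q\lesssim(F\si)_{Q^*}\,a_{Q^*}^{-i/m}\,\la_Q\Big(\frac{\si(Q)}{\si(Q^*)}\Big)^{1/q}.$$
The second average is estimated in the same way. Since $\la_Q^2(a_Q/a_{Q^*})^{1/q}\lesssim\la_{Q^*}^2$, we obtain
$$\tau_Q\lesssim\la_{Q^*}^2\,a_{Q^*}^{-1+1/m}(F\si)_{Q^*}(Gu)_{Q^*}.$$
By (\ref{ent}), Theorem \ref{mixed} applies to the cubes with $2^{-l}<a_{Q^*}\le2^{1-l}$, with $B\lesssim2^{l/m}$.
Their contribution is thus at most $Cl^2(2^{-l/(mp')}+2^{-l/(mp)})$, which is summable over $l\ge1$.
\end{proof}

\begin{lemma}\label{wrong}
Let $i+j=m$ and $i\ge1$. Let $h\in\cB_i(f)$ and $k\in\cB_j(g)$ be formed with the density $\mu$. If
$$\int_0^{\ell_Q}|h_t|\,dt\lesssim fY_QN_Q^{i-1}\quad\text{for all cubes }Q,$$
then $|\ip{Rh}k|\lesssim1$. The same is true with the roles of $(h,f,i,Y)$ and $(k,g,j,Z)$ interchanged.
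\end{lemma}

\begin{proof}
Apply (\ref{tr1}) to $k$, with $Q_0$ so large that it contains the supports of $f$ and $k$, and $\mu=0$ for $t>\ell_{Q_0}$. We get
$$|\ip{Rh}k|\le\iint|R^tk||h_t|\,dx\,dt\lesssim\sum_{Q\in\cS}|k|_{3Q}\int_QfY_QN_Q^{i-1}.$$
Splitting the integral that defines $k$ at $t=\ell_Q$, we have
$$|k|_{3Q}\lesssim(gN_Q^j)_{5Q}+\sum_{P\in\cD(Q_0),\,P\supsetneq Q}c_P(gN_P^{j-1})_{5P},$$
where the sum is absent if $j=0$. The first term is handled by Lemma \ref{low}. So is the second, because
$$\sum_{Q\in\cS,\,Q\subset P}\int_QfY_QN_Q^{i-1}\lesssim\int_PfY_P\tilde N_P^i\qquad\text{for }\tilde\mu=\tfrac12(\mu+\mu_{\cS}).$$
The last assertion follows by symmetry.
\end{proof}

\section{Proofs of Theorems \ref{thA}, \ref{thB} and \ref{thC}}\label{s5}
\subsection{Auxiliary statements}
The first lemma shows that the symmetric expressions $\Pi_Jg$ can replace arbitrary functions of the form (\ref{bal}).

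\begin{lemma}\label{order}
Let $\mu\in\cM_0$, let $\mu_0$ be admissible with $0\le\mu_0\le\mu$, and put $N_0=\int_0^t\mu_0\,ds$. Let $h,g\in L_c^\infty$, $g\ge0$, and $J=\{1,\dots,j\}$ with $j\ge1$.
Then there are functions $\nu_1,\dots,\nu_j$, admissible for $\mu$, such that $|\nu_\a|\lesssim\mu_0$ and
$$\iint|R^th|\,g\,\mu_0N_0^{j-1}dx\,dt\lesssim|\ip{Rh}{\Pi_Jg}|+\cL_j(|h|,g).$$
\end{lemma}

\begin{proof}
Assume that $h\ne0$. It suffices to treat one component $G(x,t)$ of $R^th(x)$. Put $V=(|G|^2+(P_t|h|)^2)^{1/2}$. Then
$$t|\nabla_xG|+t|\nabla_xV|\lesssim V\quad\text{and}\quad|G|\le V\le|G|^2/V+P_t|h|.$$
If $j=1$, take $\nu_1=\mu_0\overline G/V$ and use Lemma \ref{calc}.

Let $j\ge2$. Define
$$V^\sharp(x,t)=\sup_{s\ge t}V(x,s),\qquad E(x,t)=V^\sharp(x,t)+\int_t^\infty V\mu_0\,ds.$$
As a function of $t$, $E$ is positive, continuous and non-increasing, and it tends to $0$ at infinity. Also, $t|\nabla_xE|\lesssim V^\sharp\le E$ by Proposition \ref{dens}(i).
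Choose smooth functions $\psi_1,\psi_2\ge0$, supported in $(\frac1{16},\frac12)$ and $(\frac12,4)$, and equal to $1$ on $[\frac18,\frac14]$ and $[1,2]$, respectively.
Let $\zeta_l$, $l\in{\mathbb Z}$, be independent and uniformly distributed on the unit circle. Set
$$\nu_1=\mu_0\frac{\overline G}V\sum_l\overline{\zeta_l}^{\,j-1}\psi_1(2^{-l}E),\qquad\nu_2=\dots=\nu_j=\mu_0\sum_l\zeta_l\psi_2(2^{-l}E).$$
These functions are admissible. The corresponding component of $\ip{Rh}{\Pi_Jg}$ is $\ip gX$, where
$$X(x)=\int_{(0,\infty)^j}G\big(x,\max_\a t_\a\big)\prod_{\a=1}^j\nu_\a(x,t_\a)\,dt_1\dots dt_j.$$

Fix $x$, and put $I_l=\{t:2^l\le E(x,t)<2^{l+1}\}$ and $r_l=\int_{I_l}\mu_0\,dt$. After taking the expectation, only the terms with the same $l$ in all $j$ factors survive.
In such a term $E(x,t_1)<2^{l-1}<E(x,t_\a)$ for $\a\ge2$, so $t_1$ is the largest variable. Therefore all the surviving terms are non-negative, and
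\begin{equation}\label{ex}
{\mathbb E}X(x)\ge\sum_lr_l^{j-1}\int_{I_{l-3}}\frac{|G|^2}V\mu_0\,dt.
\end{equation}

On the other hand, $\int_{I_l}V\mu_0\,dt\le2^{l+1}$, and $N_0\le\sum_{l'\ge l}r_{l'}$ on $I_l$. By the discrete Hardy inequality,
\begin{equation}\label{hardy}
\int_0^\infty V\mu_0N_0^{j-1}dt\le\sum_l2^{l+1}\Big(\sum_{l'\ge l}r_{l'}\Big)^{j-1}\lesssim\sum_l2^lr_l^{j-1}.
\end{equation}
If $I_l\ne\emptyset$, then $E$ decreases from $2^{l-2}$ to $2^{l-3}$ along $I_{l-3}$, which lies to the right of $I_l$. Hence
$$2^{l-3}\le\int_{I_{l-3}}\Big(\frac{|G|^2}V+P_t|h|\Big)\mu_0\,dt+\inf_{I_l}V^\sharp.$$
We insert this into (\ref{hardy}). Note that $r_l\le N$ on $I_{l-3}$, that $r_l^{j-1}\le(j-1)\int_{I_l}\mu N^{j-2}dt$, and that $V^\sharp(\cdot,t)\lesssim P_t(V_h^*)$.
Together with (\ref{ex}), this gives
$$\int_0^\infty V\mu_0N_0^{j-1}dt\lesssim{\mathbb E}X(x)+U_j|h|(x)+U_{j-1}(V_h^*)(x).$$
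Integrate against $g$. By Lemmata \ref{calc} and \ref{tree}, the last two terms contribute at most $C\cL_j(|h|,g)$.
It remains to choose $\{\zeta_l\}$ so that $|\ip gX|\ge{\mathbb E}\ip gX$.
\end{proof}

Let ${\mathcal T}$ be a set of linear operators on $L^2$ that contains the identity. For non-negative $F,F'\in L_c^\infty$, write $F\to F'$ if there are
finitely many $T_\a\in{\mathcal T}$ and $h_\a\in L_c^\infty$ such that
$$\sum_\a|h_\a|^p\le F^p\quad\text{and}\quad(F')^p\le\sum_\a|T_\a h_\a|^p.$$

\begin{lemma}\label{hb}
Suppose that $\|F_{m+1}\|_{L^p(u)}\le C\|F_0\|_{L^p(v)}$ whenever $F_0\to F_1\to\dots\to F_{m+1}$. Then there are weights $w_0=v,w_1,\dots,w_{m+1}=u$
such that every $T\in{\mathcal T}$ maps $L^p(w_j)$ to $L^p(w_{j+1})$, with norm at most $1$ for $j<m$ and at most $C$ for $j=m$.
\end{lemma}

\begin{proof}
The case $m=0$ follows by monotone convergence. Let $m\ge1$. For real $\phi\in L_c^\infty$ define
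\begin{align*}
\pi(\phi)&=\inf\Big\{\int F_0^pv:F_0\to F_1,\ \phi\le F_1^p\Big\},\\
\omega(\phi)&=C^{-p}\sup\Big\{\int F_{m+1}^pu:\phi^{1/p}=F_1\to\dots\to F_{m+1}\Big\}\qquad(\phi\ge0).
\end{align*}
The pairs $(F^p,(F')^p)$ with $F\to F'$ form a convex cone. Hence $\pi$ is sublinear and $\omega$ is superlinear. By the hypothesis and since $F\to F$,
$$C^{-p}\int\phi u\le\omega(\phi)\le\pi(\phi)\le\int\phi v\qquad(\phi\ge0).$$
By the sandwich form of the Hahn-Banach theorem, there is a linear functional $L$ with $\omega(\phi)\le L(\phi)\le\pi(\phi)$ for $\phi\ge0$.
It is bounded on $L^1(v)$, so $L(\phi)=\int\phi w_1$ with $C^{-p}u\le w_1\le v$.
The inequality $L\le\pi$ shows that every $T\in{\mathcal T}$ is a contraction from $L^p(v)$ to $L^p(w_1)$.
The inequality $\omega\le L$ is the hypothesis of the lemma for $m-1$ and the pair $(u,w_1)$. The proof is completed by induction.
\end{proof}

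\subsection{Proof of Theorem \ref{thB}}
By Corollary \ref{upper} and Lemma \ref{equiv}, the boundedness of the compositions implies (\ref{main}).
For the converse we are in the setting of Section \ref{s4}. By Lemma \ref{equiv}, it suffices to show that
\begin{equation}\label{goal}
\La_m(f,g)\lesssim1\quad\text{for all normalized }f,g\ge0.
\end{equation}
By Lemma \ref{low}, $\cL_m(f,g)\lesssim1$. Let $h\in\cB_i(f)$ and $k\in\cB_j(g)$, where $i+j=m$. We may assume that they are formed with the same $\mu\in\cM_0$.
Split $\mu=\mu'+\mu''$ by Lemma \ref{split}, and put $N'=\int_0^t\mu'ds$ and $N''=\int_0^t\mu''ds$.

\medskip
{\bf Step 1.} If $i\ge1$, define $h^\circ$ by (\ref{bal}) with
$$h_t^\circ=\frac{\mu'(N')^{i-1}}{\mu N^{i-1}}\,h_t.$$
Then
$$\int_0^{\ell_Q}|h_t-h_t^\circ|\,dt\le\frac fi\big(N_Q^i-N'(\cdot,\ell_Q)^i\big)\le fY_QN_Q^{i-1}.$$
If $i=0$, put $h^\circ=h$. Define $k^\circ$ in the same way, using $\mu''$. By Lemma \ref{wrong},
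$$|\ip{Rh}k-\ip{Rh^\circ}{k^\circ}|\lesssim1.$$

\medskip
{\bf Step 2.} Let $I=\{1,\dots,i\}$ and $J=\{i+1,\dots,m\}$. Put $f_0=f$ if $i\ge1$ and $f_0=h$ if $i=0$, and define $g_0$ similarly.
Let $\nu_1,\dots,\nu_m$ be any admissible functions with $|\nu_\a|\lesssim\mu'$ for $\a\in I$ and $|\nu_\a|\lesssim\mu''$ for $\a\in J$. We claim that
\begin{equation}\label{one}
|\ip{R\Pi_If_0}{\Pi_Jg_0}|\lesssim1.
\end{equation}
Indeed, by (\ref{pol}), Proposition \ref{dens}(ii) and Lemma \ref{expand},
$$\Big|\sum_{I'\subset\{1,\dots,m\}}(-1)^{|I'|}\ip{R\Pi_{I'}f_0}{\Pi_{(I')^c}g_0}\Big|\lesssim1.$$
If $I'\ne I$, then either $I'$ meets $J$ or $(I')^c$ meets $I$. In the first case
$$\int_0^{\ell_Q}|\partial_tB_{I'}|\,dt\le\prod_{\a\in I'}\int_0^{\ell_Q}|\nu_\a|\,dt\lesssim Y_QN_Q^{|I'|-1},$$
so the corresponding term is bounded by Lemma \ref{wrong}. The second case is symmetric. This proves (\ref{one}).

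\medskip
{\bf Step 3.} If $j\ge1$, apply Lemma \ref{order} to the functions $\Pi_If_0$ and $g$, with $\mu_0=\mu''$. Together with (\ref{one}) and Lemma \ref{calc}, it gives
$$|\ip{R\Pi_If_0}{k^\circ}|\lesssim1+\cL_j(|\Pi_If_0|,g)\lesssim1+\cL_m(f,g)\lesssim1.$$
If $j=0$, this is (\ref{one}) itself. The bound holds for every choice of $\nu_\a$, $\a\in I$, as in Step 2. If $i=0$, it says that $|\ip{Rh^\circ}{k^\circ}|\lesssim1$.
If $i\ge1$, apply Lemma \ref{order} again, now to $k^\circ$ and $f$, with $\mu_0=\mu'$. We obtain
$$|\ip{Rh^\circ}{k^\circ}|\lesssim1+\cL_i(|k^\circ|,f)\lesssim1.$$
In view of Step 1, this proves (\ref{goal}) and the theorem. \qed

\subsection{Proof of Theorem \ref{thA}}
Suppose that a chain of weights exists. By truncation and Fatou's lemma, the bound for each link extends from $L_c^\infty$ to $L^2\cap L^2(w_j)$.
So the compositions (\ref{words}) are bounded by the product of the norms, and Theorem \ref{thB} gives (\ref{main}).

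Conversely, assume (\ref{main}), normalized as in Section \ref{s4}. Take ${\mathcal T}=\{I,R_1,\dots,R_n\}$ and $p=2$.
If $F\to F'$, then $F'\le F+|Rh|$ for a vector-valued $h$ with $|h|\le F$. Hence, if $F_0\to\dots\to F_{m+1}$ and $0\le g\in L_c^\infty$, Lemma \ref{step} and (\ref{goal}) give
$$\ip{F_{m+1}}g\lesssim\La_0(F_m,g)\lesssim\dots\lesssim\La_m(F_0,g)\lesssim\|F_0\|_{L^2(v)}\|g\|_{L^2(u^{-1})}.$$
Lemma \ref{hb} now provides the weights, with the stated bound for the product of the norms. \qed

\subsection{Proof of Theorem \ref{thC}}
Fix a smooth function $\phi$ with $\chi_{[-1/2,1/2]^n}\le\phi\le\chi_{(-1,1)^n}$, and put $\phi^Q=\phi((\cdot-x_Q)/\ell_Q)$.
For a finite sparse family $\cS$, let $T_{\cS}$ be the operator with kernel $\sum_{Q\in\cS}|Q|^{-1}\phi^Q(x)\phi^Q(y)$. Then $A_{\cS}\le T_{\cS}$ on non-negative functions.
The operators $T_{\cS}$ form a bounded subset of the Banach space of Calder\'on-Zygmund operators with a linear modulus of continuity.
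By the uniform boundedness principle, the bounds assumed in (i) or in (iii) are uniform on this set.
This proves that (iii) implies (ii). The implication from (ii) to (i) follows from \cite[Lemma 3.1]{LOR}, which bounds $|\ip{T_b^mf}g|$ by a sum of boundedly many terms
$C\|b\|_{BMO}^m\ip{A_{\cS}^{m+1}|f|}{|g|}$.

Assume (i). The results of Section \ref{s4} are available, and we may normalize $u$ so that (\ref{pol}) holds for all $T_{\cS}$ as well.
Let $\mu\in\cM_0$, split it by Lemma \ref{split}, and put $b'=\int\mu'dt$ and $b''=\int\mu''dt$. For $x,y\in2Q$, Proposition \ref{dens}(ii) gives
$$|b'(y)-b'(x)-N_Q(y)|+|b''(x)-b''(y)-N_Q(x)|\lesssim Y_Q(y)+Z_Q(x).$$
Hence, if $i+j=m$, then $(b'(y)-b'(x))^i(b''(x)-b''(y))^j$ differs from $N_Q(y)^iN_Q(x)^j$ by at most
$$C\,Y_Q(y)Z_Q(x)\big(N_Q(x)+N_Q(y)\big)^{m-1}.$$
Consider the commutator of $T_{\cS}$ with $i$ copies of $-b'$ and $j$ copies of $b''$, and estimate the error by Lemma \ref{low}. For normalized $f,g\ge0$ we obtain
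$$\sum_{Q\in\cS}(fN_Q^i)_Q(gN_Q^j)_Q|Q|\lesssim1.$$
Thus $\cL_{m+1}(f,g)\lesssim1$. By Lemma \ref{calc}, all products of $m+1$ sparse operators are uniformly bounded from $L^p(v)$ to $L^p(u)$.

Let ${\mathcal T}$ consist of the identity and all $T_{\cS}$. By (\ref{sd}), $F\to F'$ implies that $F'\lesssim A_{\cS}F$ for some sparse $\cS$.
So Lemma \ref{hb} applies. It gives a chain along which all sparse operators are uniformly bounded, and (iii) follows from (\ref{sd}). \qed

\begin{proof}[Proof of Corollary \ref{corD}]
The first assertion is contained in Lemma \ref{nec}. By Lemmata \ref{calc} and \ref{low}, the operators $A_{\cS}^m$ are uniformly bounded from $L^p(v)$ to $L^p(u)$.
The second assertion now follows from (\ref{sd}) if $m=1$, and from Theorem \ref{thC} if $m\ge2$.
\end{proof}

\end{document}
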